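\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{subsection}

\title[Parabolic equations of mixed order]{Sharp regularity results for fully nonlinear parabolic integro-differential equations of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fully nonlinear parabolic integro-differential equations in which every kernel has its own order in $[\sigma_0,2)$. We prove a weak Harnack inequality that is uniform as the orders approach $2$. It gives logarithmic decay of the upper level sets, and power decay is false. We deduce a uniform H\"older estimate when the order is log-H\"older continuous in space, whatever its modulus of continuity in time, and we show that no weaker spatial modulus suffices. Finally, we prove interior $C^{1,\alpha}$-estimates for translation invariant Isaacs equations with rough kernels of different orders when $\sigma_0>1$. When $\sigma_0<1$ the gradient can become discontinuous, even for smooth kernels.
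\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we remove the hypothesis of a common order from three results of Y.-C. Kim and K.-A. Lee \cite{KL}: the decay estimate for upper level sets, the H\"older estimate and the $C^{1,\alpha}$-estimate. In terms of the underlying stochastic game, the players may now choose the order of the jump process as well as its intensity. The equation then has no parabolic scaling.

\subsection{Operators}
Put $\mu(u,x,y,t)=u(x+y,t)+u(x-y,t)-2u(x,t)$. For $0<\sm<2$, let $\fL_\sm$ consist of the operators $\cL u(x,t)=\int_{\R^n}\mu(u,x,y,t)K(y)\,dy$ with even measurable kernels such that
\begin{equation}\label{kernel}
(2-\sm)\lambda|y|^{-n-\sm}\le K(y)\le(2-\sm)\Lambda|y|^{-n-\sm}.
\end{equation}
Its extremal operators are
\[
\cM^-_\sm u=(2-\sm)\int_{\R^n}\frac{\lambda\mu^+-\Lambda\mu^-}{|y|^{n+\sm}}\,dy,
\qquad \cM^+_\sm u=-\cM^-_\sm(-u).
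\]
For $0<\sm_0\le\sm_1<2$ we set
\[
\fL=\bigcup_{\sm_0\le\sm\le\sm_1}\fL_\sm,\qquad
\cM^-u=\inf_{\sm_0\le\sm\le\sm_1}\cM^-_\sm u,\qquad
\cM^+u=\sup_{\sm_0\le\sm\le\sm_1}\cM^+_\sm u.
\]
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\sm_0$. In particular, it does not depend on $\sm_1$. An \emph{Isaacs operator of mixed order} is an operator
\begin{equation}\label{isaacs}
\cI u=\inf_b\sup_a\,(\cL_{ab}u+c_{ab}),\qquad \cL_{ab}\in\fL,
\end{equation}
where the $c_{ab}$ form a bounded family of constants.

\subsection{Main equations}
We treat three problems.

\smallskip
(1) \emph{The inequality $u_t\ge\cM^-u$.} Here the order may depend on $(x,t)$ in any way. For normalized nonnegative supersolutions we prove
\[
|\{u\ge N\}|\le C(\log N)^{-2/(3n+10)}
\]
in an earlier cylinder, with $C$ universal (Theorem \ref{weak}). No universal bound decays faster than every power of $\log N$ (Theorem \ref{nopower}).

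\smallskip
(2) \emph{Equations of order $\sm(x,t)$ with measurable kernels.} If $\sm$ is continuous and
\begin{equation}\label{logH}
|\sm(x,t)-\sm(x',t)|\,\log\frac1{|x-x'|}\le A,
\end{equation}
then solutions satisfy a H\"older estimate depending only on $n,\lambda,\Lambda,\sm_0,A$ (Theorem \ref{holder}). The modulus of continuity of $\sm$ in $t$ plays no role. If $\sm_0<n$, no weaker modulus can replace \eqref{logH} (Theorem \ref{sharpH}).

\smallskip
(3) \emph{The Isaacs equation $u_t-\cI u=f$.} For bounded data, an interior $C^{1,\alpha}$-estimate holds if and only if $\sm_0>1$ (Theorem \ref{c1a} and Section \ref{sec-grad}). If $\sm_0<\min(1,\sm_1)$ and $\lambda<\Lambda$, it fails even for smooth kernels and $f=0$ (Theorem \ref{noC1}), although in that setting it holds for each single order.

\smallskip
The exponent in (3) is always universal. The constant is universal if $\sm_0>\sqrt2$, or if the data are also measured in $C^{1/2}$ in time. For $1<\sm_0\le\sqrt2$ and merely bounded data, our constant depends on $\sm_1$, and we do not know whether it must. We also do not decide (3) for time-dependent operators, or for smooth kernels with $f=0$ and $\sm_0=1$.

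\subsection{Known results and Key Observations}
For a single order, the elliptic theory with constants uniform as $\sm\to2$ is due to Caffarelli and Silvestre \cite{CS}. Its parabolic counterpart is in \cite{KL} and in the work of Chang-Lara and D\'avila \cite{CD}. Schwab and Silvestre \cite{SS} weakened \eqref{kernel} considerably, and truncated kernels are treated in \cite{KSS}. For rough kernels of one order $\sm>1$, the $C^{1,\alpha}$-estimate was proved by Kriventsov \cite{Kr} in the elliptic case and by Serra \cite{Se} in the parabolic case. Chang-Lara and Kriventsov \cite{CK} obtained almost Lipschitz regularity in time. All of these parabolic results use cylinders $B_r\times(-r^\sm,0]$.

Elliptic equations need no time scale, and H\"older estimates for variable order go back to \cite{BK,S1}. For linear parabolic equations of order $\sm(x)$, regularity is proved in \cite{LW,CCW} under continuity assumptions on the coefficients. The method of Ishii and Lions \cite{IL} gives H\"older and Lipschitz bounds for some mixed equations \cite{BCCI}, but does not give continuity of the gradient.

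Our proofs rest on the following observations.

$\bullet$ At a contact point of order $\sm$, the equation behaves like a second order one at scales above $2^{-1/(2-\sm)}$. A high level set cannot be dense within that distance, because the jumps would detect it. So the order is close to $2$ on exactly those time slices and scales where the measure estimate is needed.

$\bullet$ The height at which a Gaussian touches a supersolution is almost monotone in time. This controls the time derivative on most slices, and it replaces both the parabolic convex envelope and the stacked covering lemma.

$\bullet$ An extremal time increment of a solution cannot stay nearly extremal at a fixed point of space. This gives regularity in time before any regularity in space is known. The equation can then be treated as an elliptic one.

Several ingredients are borrowed. Growing contact sets comes from Savin \cite{Sa}, and the use of forward paraboloids from Y.~Wang \cite{W}. The choice of a good radius at a contact point follows \cite{CS}. Lower bounds obtained directly from long jumps appear in \cite{S1,S2}. The penalization in Lemma \ref{time} is in the spirit of \cite{IL}, and building an operator around a given function, as in Section \ref{sec-grad}, follows Nadirashvili and Vl\u adu\c t \cite{NV}.

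\subsection{Outline of Paper}
Section \ref{sec-pre} collects basic facts. Section \ref{sec-abp} contains the measure estimate, and Section \ref{sec-decay} the decay of level sets. The H\"older and $C^{1,\alpha}$-estimates are proved in Section \ref{sec-reg}. Section \ref{sec-ex} shows that their hypotheses are sharp.

\subsection{Notations}
\begin{enumerate}
\item $Q_r=B_r\times(-r,0]$. H\"older norms refer to the Euclidean distance in $(x,t)$.
\item $E_t=\{x:(x,t)\in E\}$, and $\dist(x,\emptyset)=\infty$.
\item $\cL_\sm$ is the operator with kernel $\frac12(\lambda+\Lambda)(2-\sm)|y|^{-n-\sm}$. It is a positive multiple of $-(-\Delta)^{\sm/2}$.
\item $X\asymp Y$ means $cY\le X\le CY$ with positive constants $c,C$.
\end{enumerate}

\section{Preliminaries}\label{sec-pre}

Sub- and supersolutions are assumed to be bounded and continuous on $\R^n$ times the closed time interval under consideration, and $\|u\|_\infty$ is the supremum of $|u|$ over that set. They are understood in the viscosity sense of \cite{CS,KL}. Test functions are $C^2$ in $x$ and $C^1$ in $t$, and they touch on backward neighborhoods. We write $u\in\cS(C_0)$ in a cylinder if
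\[
u_t-\cM^-u\ge-C_0\quad\text{and}\quad u_t-\cM^+u\le C_0
\]
there. The word \emph{supersolution} alone refers to $u_t\ge\cM^-u$.

\begin{lemma}\label{point}
Suppose that $\vp$ touches $u$ from below at $(x,t)$. Then $\cM^-_\sm u(x,t)\in(-\infty,\infty]$ is defined by its integral and attains its minimum over $\sm\in[\sm_0,\sm_1]$. The inequality $u_t-\cM^-u\ge-C_0$ holds in the viscosity sense if and only if $\cM^-u(x,t)\le\vp_t(x,t)+C_0$ for all such $\vp$ and $(x,t)$.
\end{lemma}

\begin{proof}
Let $v_r=\vp$ in $B_r(x)$ and $v_r=u$ elsewhere. Then $\cM^-_\sm v_r(x,t)$ is continuous in $\sm$ and increases to $\cM^-_\sm u(x,t)$ as $r\downarrow0$. Hence the limit is lower semicontinuous in $\sm$, and by compactness its minimum is the limit of the minima.
\end{proof}

The next lemma is \cite[Theorem 2.0.4]{KL}, the parabolic form of \cite[Theorem 5.9]{CS}. Those results apply to any class with $\int\min(|y|^2,1)\sup K(y)\,dy<\infty$, and so to $\fL$.

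\begin{lemma}\label{diff}
Let $\cI$ be as in \eqref{isaacs}. If $u_t-\cI u=f$ and $v_t-\cI v=g$ in a cylinder, with $f,g$ bounded and continuous, then $u-v\in\cS(\sup|f-g|)$ there. In particular, $u\in\cS(\sup|f|+|\cI0|)$.
\end{lemma}

\begin{lemma}\label{convex}
Let $\Gamma$ be convex on $\R^n$. If the mean of $\mu(\Gamma,x,\cdot)$ over $\partial B_\rho$ is at most $H\rho^2$, then $|\partial\Gamma(B_{\rho/4}(x))|\le C_n(H\rho)^n$.
\end{lemma}

\begin{proof}
Subtract a supporting affine function at $x$. The result is nonnegative and subharmonic, with mean at most $H\rho^2$ on $\partial B_\rho(x)$. It is therefore at most $C_nH\rho^2$ in $B_{\rho/2}(x)$, and its subgradients in $B_{\rho/4}(x)$ have length at most $C_nH\rho$.
\end{proof}

\section{An Alexandroff-Bakelman-Pucci type estimate}\label{sec-abp}

\subsection{Contact sets}
Let $L$ be the universal constant fixed in Lemma \ref{slide}, and let $0<R\le1$. Throughout this section, $u\ge0$ on $\R^n\times[-12,0]$, and $u(x/R,t/R^2)$ is a supersolution in $B_{LR}\times(-12R^2,0]$. We also assume that
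\begin{itemize}
\item $u(x_*,t_*)\le1$ for some $(x_*,t_*)\in\overline B_1\times[-1,0]$;
\item $u\ge NR^{\sm_0-2}$ on a set $E\subset B_1\times(-12,-11)$ of measure $\delta>0$.
\end{itemize}

By Lemma \ref{point}, each point of $B_L\times(-12,0]$ at which $u$ can be touched from below has an \emph{order} $\sm\in[\sm_0,\sm_1]$ such that every test function $\vp$ there satisfies
\begin{equation}\label{visc}
\lambda I^+\le\Lambda I^-+\vp_t,\qquad
I^\pm:=(2-\sm)R^{2-\sm}\int_{\R^n}\frac{\mu^\pm(u,x,y,t)}{|y|^{n+\sm}}\,dy.
\end{equation}
If $\mu^-\le b\min(|y|^2,1)$, then $I^-\le C(n,\sm_0)\,b$.

\begin{lemma}\label{dens}
Let $\eta=c_n\delta$ with $c_n$ small. There are a compact set $F\subset E$ and a set $F'\subset F$ with $|F'|\ge\delta/4$ such that

$(a)$ $|E_t\cap B_\rho(x)|\ge\eta\rho^n$ for $(x,t)\in F$ and $0<\rho\le1$;

$(b)$ $|\{s\in(t,t+\tau):(x,s)\in F\}|\ge4\eta\tau$ for $(x,t)\in F'$ and $0<\tau\le12$.
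\end{lemma}

\begin{proof}
By Vitali's lemma in each time slice, the points of $E$ that violate (a) have measure at most $C_n\eta$. Among the remaining points choose a compact set $F$ with $|F|\ge\delta/2$.

For fixed $x$, consider the intervals $(t,t+\tau)$ that violate (b). Their union contains all but countably many of their left endpoints. Each compact part of the union has a subcover of multiplicity at most two. Hence the points of $F$ that violate (b) also have measure at most $C_n\eta$.
\end{proof}

For $a\ge1$, let $\cC_a$ be the set of $(x,t)\in\overline B_{L-1}\times[-12,0]$ such that $u(x,t)\le a$ and, for some $|p|\le a$,
\begin{equation}\label{parab}
u(x',s)\ge P(x',s):=u(x,t)+p\cdot(x'-x)-a(|x'-x|^2+t-s)
\end{equation}
on $\R^n\times[-12,t]$. These sets are compact and increase with $a$. Note that $P\le2a$ for $s\le t$.

\begin{lemma}\label{jump}
There is a universal $c_0>0$ with the following property. If $a\le c_0\eta N$, $(x,t)\in\cC_a$ and $x'\in F_t$, then the order $\sm$ of $(x,t)$ satisfies
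\[
(R|x-x'|)^{2-\sm}>1/2.
\]
In particular, $\cC_a\cap F=\emptyset$.
\end{lemma}

\begin{proof}
At $(x,t)$ we have $\mu^-\le2a\min(|y|^2,1)$, so $I^+\le Ca$ by \eqref{visc}. If the claim fails, then $|x-x'|\le\ell:=\min(L,R^{-1}2^{-1/(2-\sm)})$. Lemma \ref{dens}(a) gives $|E_t\cap B_{2\ell}(x)|\ge\eta(\ell/L)^n$. Whenever $x+y\in E_t$, we have $\mu\ge NR^{\sm_0-2}-2a\ge\frac12NR^{\sm_0-2}$. Therefore
\[
I^+\ge c\eta N(2-\sm)(R\ell)^{\sm_0-\sm}\ge c\eta N(2-\sm)\,2^{\frac{2-\sm_0}{2-\sm}-1}\ge c'\eta N.
\]
This is impossible if $c_0$ is small.
\end{proof}

\subsection{Special functions}
Fix $(x_0,t_0)\in\cC_a$ with its paraboloid $P$ from \eqref{parab}. Let $0<r\le4$ with $t_1:=t_0-r^2\ge-12$, and let $q\ge1$. For $\xi\in B_2\cap B_{2r}(x_0)$ and $t_1\le t\le t_0$, put
\begin{equation}\label{gdef}
W=1+\frac{u-P}{ar^2},\qquad
g_\xi(t)=\min_{x\in\R^n}\Big\{\log W(x,t)+\frac{q|x-\xi|^2}{r^2}\Big\}.
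\end{equation}
Then $W\ge1$, the function $g_\xi(t)\ge0$ is continuous in $(\xi,t)$, and $g_\xi(t_0)\le4q$.

Let $x$ be a minimizer in \eqref{gdef} and put $w=W(x,t)$. Minimality gives
\begin{equation}\label{gauss}
\mu(u,x,y,t)\ge2ar^2w\Big[e^{-q|y|^2/r^2}\cosh\frac{2q(x-\xi)\cdot y}{r^2}-1\Big]-2a|y|^2.
\end{equation}
The right side is at least $-4awq|y|^2$. Also $\mu\ge-2u(x,t)\ge-36aw$. Thus $\mu^-\le36awq\min(|y|^2,1)$.

Suppose in addition that $x\in B_L$, that $t>t_1$, and that $g_\xi(s)\ge g_\xi(t)-b(t-s)/r^2$ for $s\le t$ near $t$, where $b\in\R$. Then
\begin{equation}\label{Phi}
\Phi(x',s)=P(x',s)-ar^2+ar^2\exp\Big(g_\xi(t)-\frac{b(t-s)+q|x'-\xi|^2}{r^2}\Big)
\end{equation}
touches $u$ from below at $(x,t)$, with time derivative $a+awb$. So \eqref{visc} yields
\begin{equation}\label{Iplus}
\lambda I^+\le aw\big(b+(C_1-1)q\big),
\end{equation}
where $C_1>1$ depends only on $n,\Lambda,\sm_0$.

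\begin{lemma}\label{slide}
Let $C_2=4+C_1$ and $L=4+4\sqrt{C_2}$. Then $\tilde g(t)=g_\xi(t)+C_1qt/r^2$ is nondecreasing on $[t_1,t_0]$. Consequently $g_\xi\le C_2q$, and every minimizer satisfies $|x-\xi|\le\sqrt{C_2}\,r$ and lies in $B_{L-1}$.
\end{lemma}

\begin{proof}
Suppose that $s<t$, $\tilde g(t)\le\tilde g(t_0)$ and $\tilde g(s)>\tilde g(t)$. Then $\tilde g$ attains its minimum over $[s,t]$ at some $t'>s$, and $g_\xi(t')\le C_2q$. The minimizers at time $t'$ therefore lie in $B_{L-1}$. So \eqref{Iplus} holds with $b=-C_1q$, which is absurd.

Taking first $t=t_0$, we get $\tilde g\le\tilde g(t_0)$ on $[t_1,t_0]$. The argument then applies to every $t$.
\end{proof}

\subsection{The measure estimate}
Contact sets of nonlocal equations may be null. We measure instead the Borel sets
\[
G_a=\{(x,t)\in B_5\times(-12,0):\ \dist(x,(\cC_a)_t)<\dist(x,F_t)\},
\]
which increase with $a$.

\begin{thm}\label{abp}
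Let $K=\exp(C\eta^{-3})$ with $C$ large and universal, and suppose that $2\le a\le c_0\eta N/K$. For every $(x_1,t_1)\in F'$ there is $r\in(0,4]$ such that
\[
\big|(G_{Ka}\setminus G_a)\cap\big(B_r(x_1)\times(t_1,t_1+r^2)\big)\big|\ge c\,\eta^{1+3n/2}r^{n+2},
\]
with $c>0$ universal.
\end{thm}

\begin{proof}
(i) \emph{Choice of $r$.} A minimum point of $u+|x-x_*|^2+t_*-t$ over $t\le t_*$ belongs to $\cC_2$ and has $|x|\le2$, $t\ge-2$. Hence $\cC_a$ meets the region $\{|x-x_1|^2\le t-t_1\}$. Let $(x_0,t_0)$ be an earliest point of the intersection, and write $t_0=t_1+r^2$. Then $r^2\le12$, and $r>0$ by Lemma \ref{jump}. Put
\[
\vt=\sqrt\eta/6,\qquad H=C_2/\eta,\qquad q=C_3\eta^{-3},
\]
where $C_3$ is a large universal constant. By Lemma \ref{dens}(b), the set
\[
T=\{t\in(t_1+\eta r^2,t_0):(x_1,t)\in F\}
\]
has measure at least $3\eta r^2$.

Let $Y_t$ be the set of $\xi\in B_{\vt r}(x_1)$ such that
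\[
g_\xi(s)\ge g_\xi(t)-Hq(t-s)/r^2\quad\text{for all }s\in[t_1,t].
\]
The monotone function in Lemma \ref{slide} increases by at most $C_2q$. By the rising sun lemma, for each $\xi$ the times with $\xi\notin Y_t$ have measure at most $\eta r^2$. Therefore
\begin{equation}\label{fubini}
\int_T|Y_t|\,dt\ge2\eta r^2|B_{\vt r}|.
\end{equation}
In the next steps, $t\in T$, $\xi\in Y_t$, $x$ is a minimizer in \eqref{gdef}, and $\sm$ is the order of $(x,t)$. By \eqref{Iplus},
\begin{equation}\label{upper}
I^+\le CawHq.
\end{equation}

(ii) \emph{We have $(x,t)\in\cC_{Ka}$.} Take $b=Hq$ in \eqref{Phi}. Then $\Phi\le u$ for $t_1\le s\le t$. For $s<t_1$ we have $b(t-s)/r^2\ge C_2q\ge g_\xi(t)$, so $\Phi\le P\le u$. The quantities $\Phi(x,t)$ and $|\nabla\Phi(x,t)|$, and the suprema of $|D^2\Phi|$ and $|\Phi_s|$ over $s\le t$, are all at most $ae^{Cq}$. This proves the claim.

Now $x_1\in F_t$ and $|x-x_1|\le Lr$. So Lemma \ref{jump} gives
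\begin{equation}\label{fast}
(Rr)^{2-\sm}\ge1/(2L^2).
\end{equation}

(iii) \emph{We have $|x-\xi|<\vt r$.} Suppose not. Consider those $|y|\le\vt r/4$ for which $|(x-\xi)\cdot y|\ge|x-\xi||y|/2$, and put $z=q\vt|y|/r$. The bracket in \eqref{gauss} is at least
\[
e^{-z/4}(\cosh z-1)-q|y|^2/r^2\ge cz^2-q|y|^2/r^2.
\]
Since $q\vt^2$ is large, $\mu\ge cawq^2\vt^2|y|^2$ for these $y$. Integrating and using \eqref{fast}, we get $I^+\ge cawq^2\vt^4$. This contradicts \eqref{upper} if $C_3$ is large.

(iv) \emph{Measure in one slice.} Let $\Gamma$ be the convex envelope of
\[
\Psi(x')=r^2q^{-1}\log W(x',t)+|x'|^2.
\]
Then $\Gamma(x)=\Psi(x)$ and $2\xi\in\partial\Gamma(x)$. By concavity of the logarithm,
\[
\mu(\Gamma,x,y)\le\mu(\Psi,x,y)\le\frac{\mu^+(u,x,y,t)}{awq}+4|y|^2.
\]
Let $\ell=\dist(x,F_t)$, so that $\ell\le2\vt r$. Lemma \ref{jump} gives $R^{\sm-2}\le2\ell^{2-\sm}$. Together with \eqref{upper}, this implies
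\[
(2-\sm)\int_{B_\ell}\frac{\mu(\Gamma,x,y)}{|y|^{n+\sm}}\,dy\le CH\ell^{2-\sm}=CH(2-\sm)\int_0^\ell\rho^{1-\sm}\,d\rho.
\]
Hence for some $\rho=\rho(x)<\ell$, the mean of $\mu(\Gamma,x,\cdot)$ over $\partial B_\rho$ is at most $CH\rho^2$.

Keep $t$ fixed. By Vitali's lemma there are disjoint balls $B_{\rho_j/20}(x^j)$, with $\rho_j=\rho(x^j)$, such that the balls $B_{\rho_j/4}(x^j)$ cover the minimizers for all $\xi\in Y_t$. Lemma \ref{convex} gives $|Y_t|\le CH^n\sum_j\rho_j^n$.

Each of the disjoint balls lies in $(G_{Ka})_t$, by (ii) and because $\rho_j<\dist(x^j,F_t)$. Each also lies in $B_{3\vt r}(x_1)$. This last ball does not meet $(G_a)_t$, since $x_1\in F_t$ and, by the choice of $t_0$,
\[
\dist(x_1,(\cC_a)_t)>\sqrt{t-t_1}>6\vt r.
\]
Thus $|(G_{Ka}\setminus G_a)_t\cap B_r(x_1)|\ge cH^{-n}|Y_t|$. Integrate over $T$ and use \eqref{fubini}.
\end{proof}

\section{Decay Estimate of Upper Level Sets}\label{sec-decay}

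\subsection{The weak Harnack inequality}

\begin{thm}\label{weak}
There are universal constants $L,C$ with the following property. Let $0<R\le1$, and let $u\ge0$ on $\R^n\times[-12R^2,0]$ satisfy $u_t\ge\cM^-u$ in $B_{LR}\times(-12R^2,0]$. If $\inf_{B_R\times(-R^2,0]}u\le1$, then for all $N\ge2$,
\[
\big|\{u\ge NR^{\sm_0-2}\}\cap\big(B_R\times(-12R^2,-11R^2)\big)\big|\le C(\log N)^{-\frac2{3n+10}}R^{n+2}.
\]
\end{thm}

\begin{proof}
Rescale to the setting of Section \ref{sec-abp}, with $E$ the level set in question. Apply Vitali's lemma to the cylinders $B_r(x_1)\times(t_1-r^2,t_1+r^2)$ given by Theorem \ref{abp}. Since $|F'|\ge\delta/4$, we obtain
\[
|G_{Ka}\setminus G_a|\ge c\,\delta^{2+3n/2}\qquad\text{whenever }2\le a\le c_0\eta N/K.
\]
All the sets $G_a$ lie in one bounded cylinder. So at most $C\delta^{-2-3n/2}$ of the values $a=2K^j$, $j\ge0$, can lie in this range. As $\log K\le C\delta^{-3}$, it follows that $\log N\le C\delta^{-5-3n/2}$.
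\end{proof}

\subsection{Failure of power decay}
For a single order the decay is a power of $N$ \cite[Theorem 4.4.2]{KL}. For mixed orders the logarithm is unavoidable.

\begin{thm}\label{nopower}
There are universal $c,k>0$ such that for every large $N$ there exist $\sm_1<2$ and a supersolution $u\ge0$ in $\R^n\times(-12,0]$ with $u\le1$ for $t\ge-11$ and
\[
\big|\{u\ge N\}\cap\big(B_1\times(-12,-11)\big)\big|\ge c(\log N)^{-4k}.
\]
\end{thm}

\begin{proof}
All functions will depend on a single space coordinate, which we call $x$. Fix an integer $k\ge32/(2-\sm_0)$ and put
\[
T=(\log N)^2,\quad \rho_j=T^{j-k}/N\ \ (0\le j\le k),\quad \kappa=N^{\sm_0/2-1},\quad p=\kappa^{1/4}.
\]
Then $p^k\le N^{-4}$. Let $\phi(x)=(\sin^2\pi x+\kappa^2)^{1/2}$. A computation gives $|\phi''|\le C/\kappa$, and $\phi''\le-2\phi$ where $\phi\ge2\sqrt\kappa$.

As $\sm_1\to2$, the operator $\cL_{\sm_1}$ tends to $c_*\partial_x^2$ with $c_*>0$, and the kernel of $P_s=e^{s\cL_{\sm_1}}$ tends to a Gaussian. For large $N$ we can therefore fix $\sm_1$ so that, for $1\le j\le k$,

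(a) $\rho_j^{2-\sm_1}\cL_{\sm_1}\phi\le-c_*\phi$ where $\phi\ge2\sqrt\kappa$;

(b) for $s\le2\rho_j^2/T$, the kernel of $P_s$ has mass at most $N^{-4}/4$ outside $(-\rho_j/20,\rho_j/20)$.

The function
\[
V_j(x,s)=4e^{-c_*s/\rho_j^2}\phi(x/\rho_j)+\kappa^{1/3}s/\rho_j^2
\]
is a supersolution for $s>0$. Where $\phi\ge2\sqrt\kappa$, this follows from (a). Elsewhere,
\[
\rho_j^2\,\partial_sV_j\ge\kappa^{1/3}-C\sqrt\kappa\ge C\rho_j^{2-\sm_0}/\kappa\ge\rho_j^2\,\cL_{\sm_0}V_j,
\]
because $\rho_j^{2-\sm_0}\le\kappa^2$. Moreover, $V_j(x,0)\ge1$ if $\dist(x,\rho_j\mathbb Z)\ge\rho_j/10$, and $V_j(\cdot,T\rho_j^2)\le p$.

Let $D_\theta=\{x:\dist(x,\rho_j\mathbb Z)\ge\theta\rho_j\text{ for }1\le j\le k\}$. Choose a smooth $f$ with bounded derivatives such that $\mathbf 1_{D_{1/5}}\le f\le\mathbf 1_{D_{1/6}}$. Starting from uniformly continuous data with values in $[0,m]$, we build a block of stages $j=0,\dots,k$ of lengths $\tau_j=T\rho_j^2$.

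In stage $0$ we solve $v_t=\cL_{\sm_1}v+4f/\tau_0$. Then $v\le m+4$. By (b), $v\ge1$ on $D_{1/4}$ during the second half of this stage. In stage $j\ge1$, with initial state $v_j$ and elapsed time $s$, we set
\[
v=\min\{P_sv_j,\ m+N^{-4}+4p^{j-1}V_j\}.
\]
We check that $v=v_j$ at $s=0$. By induction, $v_j\le m+N^{-4}+4p^{j-1}$ everywhere. Also, $v$ lies below the free evolution of its state at the end of stage $0$, and the earlier stages last at most $2\rho_j^2/T$ in total. So (b) gives $v_j\le m+N^{-4}$ where $\dist(x,\rho_j\mathbb Z)\le\rho_j/10$. These two bounds prove the claim.

Thus $v$ is a continuous supersolution, and $v\le m+5N^{-4}$ at the end of the block. Start from zero at $t=-12$, run as many blocks as fit before $t=-11$, and then continue with $P_s$. There are at most $N^2$ blocks, so $v\le1/N$ for $t\ge-11$. The set $D_{1/4}$ fills a fraction at least $c3^{-k}$ of $B_1$, and the stages $0$ fill a fraction at least $cT^{-2k}$ of $(-12,-11)$. Take $u=Nv$.
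\end{proof}

\section{Regularity Theory}\label{sec-reg}

\subsection{H\"older estimates}

\begin{lemma}\label{osc}
There are universal $\vep,\theta\in(0,1)$ and $S\ge\max(2L,12^{1/\sm_0})$ with the following property. Let $v_t-\cM^-v\ge-\vep$ in $B_L\times(-12,0]$. Suppose that $v\ge0$ for $|x|<S$, that $v\ge-|x|^{\sm_0/2}$ for $|x|\ge S$, and that $v\ge1/2$ on at least half of $B_1\times(-12,-11)$. Then $v\ge\theta$ in $B_1\times[-1,0]$.
\end{lemma}

\begin{proof}
By Theorem \ref{weak} with $R=1$, a nonnegative supersolution with the last property is at least a universal $2\theta$ in $B_1\times[-1,0]$. Put $\vep=\theta/24$. Replacing $v$ by $v^+$ increases $\cM^-v$ in $B_L$ by at most $CS^{-\sm_0/2}$, which is at most $\vep$ for large $S$. So $v^++2\vep(t+12)$ is such a supersolution.
\end{proof}

\begin{thm}\label{holder}
Let $\sm:\overline Q_2\to[\sm_0,2)$ be continuous and satisfy \eqref{logH}. If
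\[
u_t-\cM^-_{\sm(x,t)}u\ge-C_0\quad\text{and}\quad u_t-\cM^+_{\sm(x,t)}u\le C_0\quad\text{in }Q_2,
\]
then
\begin{equation}\label{holderest}
\|u\|_{C^\alpha(Q_1)}\le C(\|u\|_\infty+C_0),
\end{equation}
where $\alpha,C>0$ depend only on $n,\lambda,\Lambda,\sm_0,A$.
\end{thm}

The case of constant $\sm$ is \cite[Theorem 5.1.2]{KL}.

\begin{proof}
Take $L,S,\vep,\theta$ from Lemma \ref{osc} for the ellipticity constants $\lambda e^{-2A}$ and $\Lambda e^{2A}$. We may assume that $\osc u\le1$ and $C_0\le\vep$. Choose $0<\gamma\le\sm_0/2$ with $S^{-\gamma}\ge1-\theta$. Fix $(\bar x,\bar t)\in Q_1$, put $r_k=S^{-k-1}$, and define $t_k$ by
\[
\int_{t_k}^{\bar t}r_k^{-\sm(\bar x,s)}\,ds=1.
\]
Then $r_k^2\le\bar t-t_k\le1$. It suffices to prove that $\osc_{D_k}u\le S^{-\gamma k}$ on the nested cylinders $D_k=B_{r_k}(\bar x)\times[t_k,\bar t]$, for then \eqref{holderest} holds with $\alpha=\gamma/2$.

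The case $k=0$ is clear. Assume the bound up to $k$, put $r=r_{k+1}$, and set
\[
\tau=-\int_t^{\bar t}r^{-\sm(\bar x,s)}\,ds,\qquad
v(x,\tau)=S^{\gamma k}\big(u(\bar x+rx,t)-\inf_{D_k}u\big).
\]
The image of $[t_k,\bar t]$ contains $[-12,0]$, and $D_{k+1}$ becomes $B_1\times[-1,0]$. We have $0\le v\le1$ for $|x|<S$. By the earlier bounds, $|v|\le|x|^\gamma$ for $|x|\ge S$.

In the new variables the right-hand side is at most $r^{\sm_0}S^{\gamma k}\vep\le\vep$. The operators are multiplied by $r^{\sm(\bar x,t)-\sm(\bar x+rx,t)}$. For $|x|<L$ this factor lies in $[e^{-2A},e^{2A}]$, by \eqref{logH} and $Lr\le\sqrt r$. So Lemma \ref{osc} applies to $v$ or to $1-v$, and gives the bound for $k+1$.
\end{proof}

\subsection{Regularity in time}

\begin{lemma}\label{clock}
Let $Z\ge0$ on $\R^n\times[-h,0]$ be a supersolution in $B_{1/8}\times(-h,0]$ such that
\begin{equation}\label{pair}
Z(x,t)+Z(x,s)\ge(t-s)^2/h^2\qquad\text{for all }x,t,s.
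\end{equation}

$(a)$ If $h\le h_0$, then $Z(0,0)\ge ch^{1-\sm_0/2}$, with $c,h_0>0$ universal.

$(b)$ Let $\epsilon>0$. If $h\le h_0$, then $Z(0,0)\ge ch^\epsilon$, where now $c,h_0>0$ depend also on $\epsilon$ and $\sm_1$.
\end{lemma}

\begin{proof}
(a) Let $R^2=h/12$. Using \eqref{pair} with $t-s=h/24$, we see that $Z\ge24^{-2}/2$ on at least half of $B_R\times(-12R^2,-11R^2)$. Theorem \ref{weak} gives $Z(0,0)\ge cR^{2-\sm_0}$.

(b) Put $K=h^{-\epsilon/2}$, which we may assume is at least $2$, and $r_k=K^{-k}/16$. Let $k_0=\lceil2/(\epsilon\sm_0)\rceil$, so that $r_{k_0}^{\sm_0}\le h$. Let $\nu=9^{-k_0-1}/2$ and $\ell=c_2K^{-2}$, with $c_2$ small. We suppose that $Z(0,0)<\ell/2$ and derive a contradiction.

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi(0)=0$ and $\chi=1$ outside $B_1$. We shall use the following comparison. Let $J=[t',t'']\subset[-h,0]$, $B_r(x'')\subset B_{1/8}$ and $\vp=\ell\chi((x-x'')/r)$. Suppose that $b\in\R$ has two properties:
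\begin{itemize}
\item $Z(x'',t'')-b(t''-t)<\ell$ for $t\in J$;
\item $\cM^-Z(x,t)>b$ whenever $t\in J$ and $Z(\cdot,t)+\vp$ has a global minimum less than $\ell$ at $x$.
\end{itemize}
Then
\begin{equation}\label{compare}
\inf_{\R^n}(Z(\cdot,s)+\vp)\le Z(x'',t'')-b(t''-s)\qquad\text{for }s\in J.
\end{equation}
Indeed, otherwise $Z+\vp+b(t''-t)$ attains its minimum over $\R^n\times[s,t'']$ at a point with $t>s$ and $Z+\vp<\ell$. This point lies over $B_r(x'')$, and the equation gives $\cM^-Z\le b$ there. Note that at the minimum points in the second property,
\begin{equation}\label{mubounds}
\mu\ge-C\ell\min(|y|^2/r^2,1)\quad\text{and}\quad\mu\ge Z(x+y,t)-2\ell.
\end{equation}

We now construct intervals $J_k$ of length $3^{-k}h$ and balls $B^k\subset B_{r_0+\dots+r_k}$ of radius $r_k$ such that $\inf_{B^k}Z(\cdot,t)<\ell$ for every $t\in J_k$. For $k=0$, apply \eqref{compare} with $(x'',t'')=(0,0)$, $r=r_0$ and $b=-C\ell$. This is allowed when $h$ is small.

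Suppose that $J_k$ and $B^k$ are given, with $k\le k_0$. Average \eqref{pair} over $B^k$. It follows that the mean of $Z(\cdot,t)$ over $B^k$ is at least $\nu$ throughout the first third of $J_k$, or throughout the last third. Let $J_{k+1}=[t',t'']$ be such a third. Choose $x''\in B^k$ with $Z(x'',t'')<\ell$, and put $B^{k+1}=B_{r_{k+1}}(x'')$. At the minimum points we have $B^k\subset B_{3r_k}(x)$. So \eqref{mubounds} gives, for every $\sm\in[\sm_0,\sm_1]$,
\[
\cM^-_\sm Z\ge\big(c_1(\nu-2\ell)-C\ell K^2\big)r_k^{-\sm}>b:=\tfrac12c_1\nu\,r_k^{-\sm_0},
\]
provided that $c_2$ is small. Here $c_1$ is a universal multiple of $2-\sm_1$. Now \eqref{compare} completes the inductive step.

For $k=k_0$ and $s=t'$, \eqref{compare} gives $0\le\ell-\frac12c_1\nu3^{-k_0-1}$. This is false for small $c_2$.
\end{proof}

\begin{lemma}\label{time}
Let $\kappa\in\{0,\frac12\}$, $\kappa<\beta<1$ and $\frac74\le r\le2$. Put $w_h(x,t)=u(x,t)-u(x,t-h)$. Suppose that for every $h\in(0,r)$,
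\[
|w_h|\le2h^\kappa\ \text{ on }\R^n\times[h-r,0],\qquad w_h\in\cS(2h^\kappa)\ \text{ in }B_r\times(h-r,0].
\]
Then $|u(x,t)-u(x,s)|\le C|t-s|^\beta$ in $Q_{r-1/4}$. The constant $C$ depends only on $n,\lambda,\Lambda,\sm_0,\sm_1,\beta$. It is independent of $\sm_1$ if $\beta\le\kappa+\sm_0/2$.
\end{lemma}

\begin{proof}
Take a smooth $\psi\ge0$ on $\{t\le0\}$ that vanishes on $Q_{r-1/4}$ and equals $2$ outside $Q_{r-1/8}$. We show that for large $\Theta$,
\[
m:=\sup_{x,t,h}\{w_h(x,t)-\Theta h^\beta-h^\kappa\psi(x,t)\}\le0.
\]
Applied to $u$ and $-u$, this proves the lemma.

If $m>0$, the supremum is attained at some $(x_0,t_0)\in Q_{r-1/8}$ and $h>0$. Since $\Theta h^\beta\le2h^\kappa$, the number $h$ is small. On $\R^n\times[t_0-h,t_0]$ put
\[
z=m+\Theta h^\beta+h^\kappa\psi-w_h+C_4h^\kappa(t-t_0+2h).
\]
For a large universal $C_4$, this function is nonnegative and is a supersolution in $B_{1/8}(x_0)\times(t_0-h,t_0]$. Moreover, $z(x_0,t_0)=2C_4h^{1+\kappa}$.

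For $0\le k=t-s<h$ we have the identity
\[
w_h(x,t)+w_h(x,s)=w_{h+k}(x,t)+w_{h-k}(x,s).
\]
Bound the right side by the definition of $m$. Since $2h^\kappa\ge(h+k)^\kappa+(h-k)^\kappa$, we get
\begin{align*}
z(x,t)+z(x,s)&\ge\Theta\big(2h^\beta-(h+k)^\beta-(h-k)^\beta\big)\\
&\qquad-h^\kappa|\psi(x,t)-\psi(x,s)|+2C_4h^{1+\kappa}\\
&\ge\beta(1-\beta)\,\Theta h^\beta(k/h)^2.
\end{align*}
So a translate of $Z=z/(\beta(1-\beta)\Theta h^\beta)$ satisfies the hypotheses of Lemma \ref{clock}, while $Z(x_0,t_0)\le C\Theta^{-1}h^{1+\kappa-\beta}$. For large $\Theta$ this contradicts part (b) of that lemma. If $\beta\le\kappa+\sm_0/2$, it contradicts part (a).
\end{proof}

\subsection{$C^{1,\alpha}$-estimates}
In this subsection $\sm_0>1$, $1/\sm_0<\beta<1$ and $\gamma=\beta\sm_0>1$. We fix a universal $\alpha_0\in(0,\frac12]$ with $S^{-\alpha_0}\ge1-\theta/2$.

\begin{lemma}\label{space}
Let $0<d\le1$ and $\|w\|_\infty\le1$. Suppose that $w\in\cS(1)$ in $B_d\times(-\frac12,0]$, and that $|w(x,t)-w(x,0)|\le|t|^\beta$ there. Then for $0<\rho\le r\le1$ with $\rho\le d/2$,
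\[
\osc_{B_\rho}w(\cdot,0)\le C(\rho/r)^{\alpha_0}\Big(\sup_{B_d}|w(\cdot,0)|+r^\gamma\Big),
\]
where $C$ depends only on $d$ and on universal constants.
\end{lemma}

\begin{proof}
Multiply $w$ by a spatial cutoff that is supported in $B_d$ and equals $1$ on $B_{d/2}$. Then $w\in\cS(C)$ in $B_{d/4}\times(-\frac12,0]$, and the bound in time holds for all $x$. Put
\[
r_k=S^{-k}rd/4,\qquad \Theta_k=C_5S^{-\alpha_0k}\big(\sup|w(\cdot,0)|+r^\gamma\big),
\]
with $C_5$ large. We prove by induction that $\osc_{B_{r_k}}w(\cdot,0)\le\Theta_k$, which implies the lemma. The case $k=0$ is clear.

Suppose that $m\le w(\cdot,0)\le m+\Theta_k$ in $B_{r_k}$, and put $s=r_{k+1}$. Changing the sign of $w$ if necessary, we may assume that $w(\cdot,0)\ge m+\Theta_k/2$ on at least half of $B_s$. With $\tau=s^{\sm_0}$, define
\[
\underline w(x)=\min_{-2\tau\le t\le0}\{w(x,t)+\tau^{\beta-1}|t|\}.
\]
Then $w(\cdot,0)-s^\gamma\le\underline w\le w(\cdot,0)$. The minimum is not attained at $t=-2\tau$, because $2\tau^\beta>(2\tau)^\beta$.

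If $\vp$ touches $\underline w$ from below at $x$ and $t$ is a minimizing time, then $\vp(x')+\tau^{\beta-1}t'$ touches $w(x',t')$ from below at $(x,t)$. Also $\mu(\underline w,x,y)\le\mu(w,x,y,t)$. Hence $\cM^-\underline w\le C\tau^{\beta-1}$ in $B_{d/4}$. Since $s^\sm\le\tau$ for all $\sm\ge\sm_0$, the time-independent function
\[
v(x)=\big(\underline w(sx)+s^\gamma-m\big)/\Theta_k
\]
satisfies $\cM^-v\le Cs^\gamma/\Theta_k\le C/C_5$ in $B_L$. The inductive bounds give the remaining hypotheses of Lemma \ref{osc}. For large $C_5$ we conclude that
\[
w(\cdot,0)\ge m+\theta\Theta_k-s^\gamma\ge m+\theta\Theta_k/2\quad\text{in }B_s.
\]
This gives the bound for $k+1$.
\end{proof}

\begin{thm}\label{c1a}
Let $1<\sm_0\le\sm_1<2$, let $\cI$ be an Isaacs operator of mixed order, and let $u_t-\cI u=f$ in $Q_2$, with $f$ bounded and continuous. There is a universal $\alpha>0$ such that
\begin{equation}\label{c1aest}
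\|u\|_{C^\alpha(Q_1)}+\|\nabla u\|_{C^\alpha(Q_1)}\le C\big(\|u\|_\infty+\sup|f|+|\cI0|\big),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\sm_0,\sm_1$. Moreover:

$(a)$ if $\sm_0>\sqrt2$, then $C$ is universal;

$(b)$ for every $\sm_0>1$, $C$ is universal if one adds inside the parentheses the $C^{1/2}$ seminorms in $t$, taken uniformly in $x$, of $f$ on $Q_2$ and of $u$ on $(\R^n\setminus B_{3/2})\times[-2,0]$.
\end{thm}

\begin{proof}
Dividing $u$, $f$ and the $c_{ab}$ by a constant, we may assume that the quantity in parentheses is at most $1$. Lemma \ref{diff} applies to $u$ and its translates in space and time. Let $\beta=\sm_0/2$ if $\sm_0>\sqrt2$, and $\beta=(1+1/\sm_0)/2$ otherwise. In both cases $\gamma=\beta\sm_0>1$.

Lemma \ref{time} with $\kappa=0$ gives
\begin{equation}\label{tH}
|u(x,t)-u(x,s)|\le C|t-s|^\beta\quad\text{in }Q_{3/2},
\end{equation}
and $C$ is universal in case (a). In case (b), first use that lemma with $\kappa=0$ and exponent $\frac12\le\sm_0/2$. This bounds the $C^{1/2}$ seminorm of $u$ in $t$ on all of $\R^n\times[-\frac74,0]$. A second application, with $\kappa=\frac12$ and $r=\frac74$, gives \eqref{tH} with a universal constant. No further dependence on $\sm_1$ will arise.

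Fix $t\in(-1,0]$. Lemma \ref{space} with $r=1$ bounds $u(\cdot,t)$ in $C^{\alpha_0}_{\rm loc}(B_{3/2})$. Suppose that we have a bound in $C^\nu_{\rm loc}(B_{3/2})$ for some $0<\nu<1$. For small $e\in\R^n$, apply Lemma \ref{space} to a fixed multiple of $w=u(\cdot+e,\cdot)-u$, centered at $(x,t)$, with $\rho=2|e|$ and $r=2|e|^{\nu/\gamma}$. Locally in $B_{3/2}$ we obtain
\[
|\mu(u,x,e,t)|=|w(x,t)-w(x-e,t)|\le C|e|^{\nu'},\qquad \nu'=\nu+\alpha_0(1-\nu/\gamma).
\]
If $\nu'=1$, decrease it slightly. By the characterization of H\"older spaces through second differences \cite[Chapter V, \S4]{St}, $u(\cdot,t)$ is locally bounded in $C^{\nu'}$ if $\nu'<1$, and in $C^{1,\nu'-1}$ if $\nu'>1$.

Each step gains at least $\frac12\alpha_0(1-1/\gamma)$. After a universal number of steps we therefore have a bound in $C^{1,\alpha_1}(B_{5/4})$, with $\alpha_1>0$ universal. Together with \eqref{tH}, this gives
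\[
|\nabla u(x,t)-\nabla u(x,s)|\le C\big(|t-s|^\beta/\rho+\rho^{\alpha_1}\big)
\]
in $Q_1$, for $0<\rho\le1/4$. Take $\rho=|t-s|^{\beta/2}/4$.
\end{proof}

\noindent\emph{Remark.} If $u_t=\cI u$ in all of $\R^n\times(-3,0]$, then Lemma \ref{time} bounds the extra seminorm in (b) by a universal multiple of $\|u\|_\infty$. For such solutions, \eqref{c1aest} is therefore uniform as $\sm_1\to2$ for every $\sm_0>1$.

\section{Sharpness of the Hypotheses}\label{sec-ex}

\subsection{Shrinking bumps}
Assume that $\sm_0<\sm_1<\min(n,2)$. Put $m=(\sm_0+\sm_1)/2$ and fix $0<\gamma<\min(n-\sm_1,\sm_0/2)$. Let $0<\alpha\le\gamma/2$ be so small that
\begin{equation}\label{alpha}
\sm_0<m-\alpha,\qquad m':=\frac m{1-\alpha/\gamma}<\sm_1-\alpha.
\end{equation}
Constants may now depend on all these parameters, and $\tau$ ranges over $[\sm_0,\sm_1]$. For $t<0$ put
\[
\rho=|t|^{1/m},\qquad d=(\rho^2+|x|^2)^{1/2},\qquad s=\rho/d.
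\]

For $-\tau/2<b<(n-\tau)/2$, the function $(-\Delta)^{\tau/2}(1+|x|^2)^{-b}$ equals
\[
\frac{2^\tau\,\Gamma(\frac{n+\tau}2)}{\Gamma(b)\,\Gamma(\frac{n-\tau}2-b)}\int_0^1z^{b+\frac\tau2-1}(1-z)^{\frac{n-\tau}2-b-1}(1+z|x|^2)^{-\frac{n+\tau}2}\,dz.
\]
For $b>0$ this is the hypergeometric formula of \cite{DKK}, written with Euler's integral. Both sides are analytic in $b$, so it holds in the whole range. The integral is comparable to $(1+|x|^2)^{-b-\tau/2}$. Hence
\begin{equation}\label{powers}
-\cL_\tau d^{-\gamma}\asymp d^{-\gamma-\tau},\qquad \cL_\tau d^\alpha\asymp d^{\alpha-\tau}.
\end{equation}
Splitting the integral that defines $\cL_\tau$ at $|y|=d/2$, we also see that for $\nu\in\{-\gamma,\alpha\}$,
\begin{equation}\label{error}
|e|+d^2|D^2e|\le d^\nu\ \text{ in }\R^n\quad\Longrightarrow\quad|\cL_\tau e|\le Cd^{\nu-\tau}.
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For a large constant $B$, define
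\[
u=Hs^\gamma\chi(s/\epsilon)+2\rho^md^{\alpha-m}-d^\alpha,\qquad \epsilon=\Big(\frac{\rho^\alpha}{BH}\Big)^{1/\gamma}.
\]
We use two choices of $H$:
\[
\text{(I) }\ H=B\rho^\alpha;\qquad\qquad\text{(II) }\ H=1,\ \text{ for times with }B\rho^\alpha\le1.
\]

\begin{lemma}\label{bump}
Let $B$ be large and fixed. In case {\rm(I)},
\[
-\cL_\tau u\asymp d^{\alpha-\tau},\qquad -u_t\asymp d^{\alpha-m}.
\]
In case {\rm(II)}, for $d\le3$,
\[
cd^{\alpha-\tau}\le-\cL_\tau u\le Cd^{-\tau},\qquad cd^{\alpha-m}\le-u_t\le Cd^{-m'}.
\]
\end{lemma}

\begin{proof}
Write $u=Hs^\gamma-d^\alpha+e_1+e_2$, where $e_1=Hs^\gamma(\chi(s/\epsilon)-1)$ and $e_2=2\rho^\alpha s^{m-\alpha}$. With $C$ independent of $B$,
\[
|e_1|+d^2|D^2e_1|\le CH\epsilon^\gamma\le Cd^\alpha/B,\qquad |e_2|+d^2|D^2e_2|\le CHs^\gamma/B.
\]
For large $B$, \eqref{powers} and \eqref{error} give $-\cL_\tau u\asymp d^{-\tau}(Hs^\gamma+d^\alpha)$. This proves the bounds on $\cL_\tau u$.

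Next, $-\partial_t=m^{-1}\rho^{1-m}\partial_\rho$ and $\rho\,\partial_\rho d=s^2d$. Therefore
\begin{equation}\label{ut}
-\partial_t\big(2\rho^md^{\alpha-m}-d^\alpha\big)=m^{-1}d^{\alpha-m}\big[2m-2(m-\alpha)s^2-\alpha s^{2-m}\big],
\end{equation}
and the bracket lies in $[\alpha,2m]$. Since $\epsilon\le1/4$, we have $\rho\,\partial_\rho\log(s/\epsilon)\ge1-s^2-\alpha/\gamma\ge0$ wherever $\chi'(s/\epsilon)\ne0$. Hence
\[
0\le-\partial_t\big(Hs^\gamma\chi(s/\epsilon)\big)\le CH\rho^{-m}\mathbf 1_{\{s\ge\epsilon\}}.
\]
On $\{s\ge\epsilon\}$ we have $d\le C\rho$ in case (I), and $d\le C\rho^{1-\alpha/\gamma}$ in case (II). The bounds on $u_t$ follow.
\end{proof}

Let $v=\zeta u$, where $\zeta(x)$ is a smooth cutoff that is supported in $B_2$ and equals $1$ on $B_1$. Near the origin, $\cL_\tau v-\cL_\tau u$ is bounded. So Lemma \ref{bump} also holds for $v$ when $d$ is small.

\subsection{The log-H\"older condition}

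\begin{thm}\label{sharpH}
Let $\sm_0<n$, and let $\omega$ be a concave modulus of continuity with
\[
\limsup_{r\to0}\,\omega(r)\log(1/r)=\infty.
\]
Then there are no exponent and constant for which \eqref{holderest} holds for all smooth $\sm:\overline Q_2\to[\sm_0,2)$ with modulus $\omega$ in $(x,t)$ and all smooth bounded $u$ with $|u_t-\cL_{\sm(x,t)}u|\le C_0$ in $Q_2$.
\end{thm}

\begin{proof}
Suppose that the estimate holds with exponent $\alpha'$. Fix $\sm_1\in(\sm_0,\min(n,2))$, and use case (I) with $3\alpha<\alpha'$. For small $d$, put $\Phi(\tau,x,t)=\log(\cL_\tau v/v_t)$. Then
\[
\Phi=(\tau-m)\log\tfrac1d+O(1),\qquad \partial_\tau\Phi=\log\tfrac1d+O(1),\qquad |\nabla_{x,t}\Phi|\le C\rho^{-2}.
\]
The first relation is Lemma \ref{bump}. For the second, differentiate the kernel, write $\log|y|=\log d+\log(|y|/d)$, and use $|\mu|\le C\min(d^{\alpha-2}|y|^2,|y|^\alpha)$. The third holds because $\rho\nabla_x$ and $\rho\,\partial_\rho$ preserve the bounds $|v|+d^2|D^2v|\le Cd^\alpha$ and $|v_t|\le Cd^{\alpha-m}$.

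By the implicit function theorem, for small $d$ there is a smooth $\tilde\sm(x,t)$ with $v_t=\cL_{\tilde\sm}v$ and
\[
|\tilde\sm-m|+\rho^2|\nabla_{x,t}\tilde\sm|\le C/\log(1/d).
\]
For small $r$, work in the translate of $Q_2$ whose final time is $-r^m$, so that $\rho\ge r$. Put
\[
\sm=m+(\tilde\sm-m)\big(1-\chi(d/r^\alpha)\big).
\]
Then $|v_t-\cL_\sm v|\le Cr^{-2\alpha}$, and for any two points $z,z'$ of the cylinder,
\[
|\sm(z)-\sm(z')|\le\frac C{\log(1/r)}\min\big(1,|z-z'|/r^2\big).
\]
Along a sequence $r\to0$ we have $C/\log(1/r)\le\omega(r^2)$. For these $r$, the concavity of $\omega$ shows that $\sm$ has modulus $\omega$. The assumed estimate now gives
\[
(2^{\alpha/2}-1)r^\alpha\le v(0,-r^m)-v(re_1,-r^m)\le Cr^{\alpha'-2\alpha},
\]
which is false for small $r$.
\end{proof}

\subsection{The threshold for gradient estimates}\label{sec-grad}
If $\sm_0\le1$, then \eqref{c1aest} fails for an elementary reason. For a bump function $\vp$, the functions $r\vp(x/r)$ have bounded $\cL_{\sm_0}$ as $r\to0$, but their gradients are not equicontinuous.

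For $f=0$ and smooth kernels, however, \cite[Theorem 5.2.1]{KL} gives $C^{1,\alpha}$ regularity for every single order in $(0,2)$. We show that this does not extend to mixed orders.

\begin{thm}\label{noC1}
Let $n\ge1$, $\lambda<\Lambda$ and $\sm_0<\min(1,\sm_1)$. There are $b>0$, an operator \eqref{isaacs} and a bounded continuous function $V$ on $\R^n\times[-b,0]$ such that

$(a)$ $\cI$ involves finitely many kernels, each smooth away from the origin, with $\nabla K\in L^1(\R^n\setminus B_r)$ for all $r>0$;

$(b)$ $V$ is smooth and satisfies $V_t=\cI V$ in $B_b\times(-b,0)$;

$(c)$ $\nabla V$ has no limit at $(0,0)$.
\end{thm}

\begin{proof}
Decreasing $\sm_1$, we may assume that $\sm_1<1$. It suffices to treat $n=1$. Indeed, a kernel $a(y_1)|y|^{-n-\tau}$ acts on functions of $x_1$ as the kernel $c_{n,\tau}\,a(y_1)|y_1|^{-1-\tau}$, and the positive factors $c_{n,\tau}$ do not affect the argument.

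(i) \emph{The profile.} Use case (II). By Lemma \ref{bump} and \eqref{alpha}, there is $b\in(0,1)$ such that
\begin{equation}\label{between}
\cL_{\sm_1}v+2\le v_t\le\cL_{\sm_0}v-2\quad\text{in }D=(-b,b)\times(-b,0).
\end{equation}
As $t\to0$, we have $v(0,t)\to1$, while $v(x,t)\to-|x|^\alpha$ for $0<|x|<b$.

Put $U(x,t)=\int_0^xv(x',t)\,dx'$. Since $|v_t|\le C|x|^{-m'}$ and $m'<1$, the function $U$ is bounded and Lipschitz on $\R\times[-b,0]$, and $U_t$ is uniformly H\"older continuous in $x$.

It is also H\"older continuous in $t$. For $|x|\ge\rho^{1/4}$ and small $\rho$ we have $s<\epsilon$, and \eqref{ut} gives $-u_t=2|x|^{\alpha-m}(1+O(s))$. Hence
\[
\big\|v_t(\cdot,t)+2\zeta|x|^{\alpha-m}\big\|_{L^1}\le C|t|^c
\]
for some $c>0$. Also $|v_{tt}|\le Ct^{-2}$. For $t'<t<0$ it follows that
\[
|U_t(x,t)-U_t(x,t')|\le C\min\big(|t'|^c,(t-t')t^{-2}\big)\le C(t-t')^{\min(c,1)/3}.
\]
Since $U$ is Lipschitz and $\sm_1<1$, the functions $\cL U$ with $\cL\in\fL$ are uniformly H\"older continuous as well. So there are $\nu\in(0,1)$ and $C_6$ such that
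\begin{equation}\label{pH}
[\cL U-U_t]_{C^\nu(D)}\le C_6\qquad\text{for all }\cL\in\fL.
\end{equation}

(ii) \emph{Exterior data that record the time.} By Assouad's embedding theorem \cite{A}, there is a continuous map $g:[-1,0]\to\R^N$, for some $N$, with
\[
\max_j|g_j(t)-g_j(t')|\ge|t-t'|^{\nu^2}.
\]
Let $y_j=X+10j$ for $0\le j\le N$, with $X$ large. For $i=0,1$, modify the kernel of $\cL_{\sm_i}$ smoothly and evenly within $X/2\le|y|\le2X$, so that it becomes constant on $[y_0-5,y_N+5]$. For large $X$ this can be done with strict inequalities in \eqref{kernel}. Call the resulting operators $\cL^0$ and $\cL^1$. For large $X$, \eqref{between} gives
\begin{equation}\label{mono}
\partial_x(\cL^0U-U_t)\ge1,\qquad \partial_x(\cL^1U-U_t)\le-1\quad\text{in }D.
\end{equation}

Let $\phi_j$ be a smooth cutoff that equals $1$ on $[y_j-2,y_j+2]$ and is supported in $[y_j-3,y_j+3]$. For $1\le j\le N$, add $\pm\vep\phi_j(|y|)$ to the kernel of $\cL^0$. For small $\vep>0$ this defines operators $\cL^{j,\pm}\in\fL$. Let $\xi_j$ be smooth, with integral $1$ and support in $[y_j-1,y_j+1]$, and put
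\[
V=U+M\sum_{j=1}^Ng_j(t)\big(\xi_j(x)-\xi_0(x)\big).
\]
In $D$ we have $V=U$, $\cL^iV=\cL^iU$ and $\cL^{j,\pm}V=\cL^{j,\pm}U\pm2\vep Mg_j(t)$.

(iii) \emph{The operator.} Let $\cL$ range over these $2N+2$ operators, and put $q_\cL=\cL V-V_t$. We claim that for large $M$,
\begin{equation}\label{anti}
\max_\cL\big(q_\cL(z)-q_\cL(z')\big)\ge0\qquad\text{for all }z=(x,t),\ z'=(x',t')\in D.
\end{equation}
If $|x-x'|\ge C_6|t-t'|^\nu$, then $\cL^0$ or $\cL^1$ gives a nonnegative difference, by \eqref{pH} and \eqref{mono}. Otherwise $|z-z'|\le C|t-t'|^\nu$. Then a suitable $\cL^{j,\pm}$ gives a difference of at least $(2\vep M-C)|t-t'|^{\nu^2}$. This proves \eqref{anti}.

Finally, define
\[
\cI w=\inf_{z'\in D}\max_\cL\big(\cL w-q_\cL(z')\big).
\]
This operator has the form \eqref{isaacs} and satisfies (a). For $z\in D$, \eqref{anti} and the choice $z'=z$ give $\cI V(z)-V_t(z)=0$, which is (b). Since $V_x=v$ in $D$, (c) follows from step (i).
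\end{proof}

\end{document}
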